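\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\Br}{\mathrm{Brace}}
\newcommand{\FS}{\mathrm{F}_2\mathrm{S}}
\newcommand{\Quilt}{\mathrm{Quilt}}
\newcommand{\Qc}{\mathrm{Quilt}_b[[c]]}
\newcommand{\Patch}{\mathrm{Patch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
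\newcommand{\inp}{\mathrm{in}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CGS}{\mathbf{C}_{GS}}
\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\rr}{\mathbf{r}}

\title[Copairings and the Gerstenhaber--Schack complex]{Copairings and the $L_\infty$-structure on the Gerstenhaber--Schack complex of a prestack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dinh Van, Hermans and Lowen that the Gerstenhaber--Schack complex of a prestack is an algebra over the operad $\Qc$, and thereby an $L_\infty$-algebra. The $L_\infty$-relations, including those of Hawkins, follow from the fact that a copairing between two cofree bialgebras is determined by its linear part. The operadic action follows from a uniqueness property of formal composites. The proof works over any commutative ring.
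\end{abstract}

\maketitle

\section{Introduction}

The Hochschild complex of an associative algebra carries a Lie bracket whose Maurer--Cartan equation describes the deformations of the algebra. Gerstenhaber and Voronov \cite{GV} placed this bracket inside a larger structure, made of the cup product and the braces. For presheaves of algebras the Hochschild complex is replaced by the complex of Gerstenhaber and Schack \cite{GS}, which Dinh Van and Lowen \cite{DL} extended to a prestack $\A$. The twists $c$ of $\A$ give their complex $\CGS(\A)$ a differential $d=d_0+d_1+d_2+\cdots$ with infinitely many components. They obtained an $L_\infty$-structure on it by homotopy transfer.

An explicit structure for presheaves was found by Hawkins \cite{Ha}, who introduced an operad $\Quilt$ and a morphism $L_\infty\to\Quilt$. Dinh Van, Hermans and Lowen then treated all prestacks, by means of a coloured operad $\Patch$ and an extension $\Qc$ of $\Quilt$. Their main result is the following; the definitions are recalled below.

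\begin{theorem}[{\cite[Theorems 3.24, 4.10 and 4.17]{DHL}}]\label{main}
Let $\A$ be a prestack over a commutative ring.
\begin{enumerate}
\item The operad $\Patch$ acts on $\CC^{\bullet,\bullet}(\A)$, and this induces a morphism of dg operads
\[R:\Quilt\longrightarrow\End(s\CGS(\A),d_0).\]
\item The assignment $l_n\mapsto L_n$ is a morphism of dg operads
\[L_\infty\longrightarrow(\Qc,\partial').\]
\item Sending $c$ to the twists of $\A$ extends $R$ to a morphism of dg operads
\[R_c:(\Qc,\partial')\longrightarrow\End(s\CGS(\A),d).\]
\end{enumerate}
In particular, $(s\CGS(\A),d)$ is an $L_\infty$-algebra with brackets $R_c(L_n)$.
\end{theorem}

The original proof has four combinatorial parts: Hawkins' relations \cite[Theorem 7.8]{Ha}, a shuffle calculation that inserts $c$ into them, a case analysis for composing patchworks, and a signed bijection between paths of twists and binary trees. Campos and Hermans \cite{CH} explained the second part as operadic twisting, in characteristic zero. They also computed the homology of $\Quilt$ and refined Hawkins' morphism, while keeping the action of \cite{DHL} as an input. Box operads \cite{Box} give another construction of an $L_\infty$-structure, from a calculus of stacked boxes, but do not address Theorem \ref{main}.

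Our aim is to prove Theorem \ref{main} without these four calculations. In \S\ref{sec2} we consider a homotopy G-algebra $B$ and a brace algebra $O$. The tensor coalgebras on $sB$ and on $O$ are bialgebras, and we show that copairings between them correspond bijectively to elements of degree one in $B\ot O$ (Lemma \ref{copairing}). This bijection turns the bar differential into Hawkins' operations (Lemma \ref{identify}). Their relations therefore hold because the bar differential squares to zero (Theorem \ref{bianchi}). In \S\ref{sec3} we show that a patchwork can be read as a composite of cochains in only one way (Lemma \ref{unique}), which makes compatibility with composition automatic. In \S\ref{sec4} we shift the Maurer--Cartan series by $c$, and read off $d$ from a formula already obtained in \S\ref{sec2}.

We take from the literature the definitions of the operads and the classical facts on braces stated in \S\S\ref{brace}--\ref{fs}. No $L_\infty$-relation and no result on prestacks is assumed.

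Several of the ideas have earlier sources. The copairing axioms are those of Drinfeld's $R$-matrices \cite{Dr}, and prescribing a bialgebra pairing on free generators is familiar from quantum groups \cite[\S1.2]{Lu}. Bialgebra maps into the bar construction of a homotopy G-algebra are studied in \cite{KS,Yo}. Treating an $L_\infty$-structure as an odd vector field is standard \cite{Ko}, and \S\ref{twist} is the twisting argument of \cite{CH} in a form that needs no denominators. The formal composites of \S\ref{sec3} are a written form of the diagrams in \cite{DHL,Box}. To our knowledge, the description of Hawkins' operations by copairings is new.

\section{Quilts via copairings}\label{sec2}

After recalling the operads $\Br$, $\FS$ and $\Quilt$, we prove one identity, Theorem \ref{bianchi}, from which all the $L_\infty$-relations will follow.

We work over a commutative ring $\Bbbk$, with cohomological gradings and the Koszul sign rule. The suspension $s$ has degree $-1$. The tensor coalgebra $T^cV=\Bbbk\oplus\overline{T^c}V$ has deconcatenation coproduct $\Delta$, reduced coproduct $\bar\Delta$, and projection $\pi$ onto $V$.

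\subsection{The operad $\Br$}\label{brace}

Trees and forests are planar and rooted. We write $u<v$ if $u$ is a proper ancestor of $v$. We write $u\lhd v$ if neither is an ancestor of the other and $u$ lies to the left of $v$. Restricting these two orders makes any set of vertices into a forest.

The module $\Br(n)$ is spanned by the trees on $\{1,\dots,n\}$, and a corolla acts as a brace $o\{o_1,\dots,o_l\}$. For a brace algebra $O$, the coalgebra $T^cO$ is a bialgebra \cite{GV}. Its product $*$ is determined by
\begin{equation}\label{star}
\pi(f*f')=\pi(f)\{f'\}\qquad(f\in\overline{T^c}O,\ f'\in T^cO).
\end{equation}
If $O$ is free, tensors are forests, and $F*F'$ is the sum of all ways to graft the trees of $F'$, in order, onto $F$ or beside its trees \cite{Ch}. Equivalently, it is the sum of the forests that restrict to $F$ and $F'$ and have no vertex of $F'$ as an ancestor of a vertex of $F$.

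A nonsymmetric operad is a brace algebra, with arity $p$ placed in degree $p-1$ \cite{GV}. If $\eta$ has arity $p$ and $\eta_h$ has arity $p_h$, then
\begin{equation}\label{braces}
\eta\{\eta_1,\dots,\eta_l\}=\sum_{m_1<\dots<m_l}(-1)^{\sum_h(p_h-1)(p-m_h)}\,\eta(\dots,\eta_1,\dots,\eta_l,\dots),
\end{equation}
where $\eta_h$ occupies the input $m_h$ of $\eta$.

\subsection{The operad $\FS$}\label{fs}

The module $\FS(n)$ is spanned by the words $W$ that use all of $1,\dots,n$ and contain no pattern $uu$ or $u\cdots v\cdots u\cdots v$ with $u\ne v$. Such a word has \emph{excess} $e(W)=\operatorname{length}(W)-n$ and degree $-e(W)$. For $u\neq v$, put $u<_Wv$ if $W=\cdots u\cdots v\cdots u\cdots$, and $u\lhd_Wv$ if every $u$ precedes every $v$. We use the signs of \cite{Ha,DHL}, which are those of \cite{BF} with the opposite differential. Let $M_l=1213\cdots1(l+1)1$, with $M_0=1$.

\begin{theorem}[\cite{GV,MS,BF}; see also {\cite[\S1]{Yo}}]\label{classical}\leavevmode
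\begin{enumerate}
\item An $\FS$-algebra $B$ is a dg algebra under the word $12$. Its suspension $sB$ is a brace algebra, with $(-)\{-,\dots,-\}\circ s^{\ot(l+1)}=s\circ M_l$. The bialgebra $T^c(sB)$ is a dg bialgebra for the bar differential $\delta$, whose only components are
\[\pi\delta[sb]=s\,db,\qquad\pi\delta[sb|sb']=(-1)^{|b|+1}s(b\cdot b').\]
\item Let $\mathcal P$ be a nonsymmetric operad with an associative $\mu\in\mathcal P(2)$. Then $B=\bigoplus_q\mathcal P(q)$, graded by $q$ and with the Hochschild differential, is an $\FS$-algebra, naturally in $(\mathcal P,\mu)$. Its product is $\mu(b,b')$, and the braces on $sB$ are given by \eqref{braces}.
\end{enumerate}
\end{theorem}

Every word is a concatenation of blocks $vW_1v\cdots vW_lv$ on disjoint alphabets. By induction, a word on $m$ letters has excess at most $m-1$. Equality holds exactly for the words $W_S$ of trees $S$, defined by $W_S=vW_{S_1}v\cdots vW_{S_l}v$ when $S$ has root $v$ and branches $S_1,\dots,S_l$. The word $W_S$ has the same two orders as $S$.

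Suppose that $S$ has $m$ vertices, numbered in preorder, that is, by first occurrence in $W_S$. The composition rule of $\FS$ gives $M_l\circ(1,W_{S_1},\dots,W_{S_l})=(-1)^{\sum_{i<j}e(W_{S_i})}W_S$. This is also the Koszul sign for moving each $W_{S_i}$ past the copies of $s$ belonging to later branches. Hence, by induction,
\begin{equation}\label{treeword}
S\circ s^{\ot m}=s\circ W_S.
\end{equation}

\subsection{The operad $\Quilt$}

A \emph{quilt} is a pair $(W,T)$ of a word and a tree on $\{1,\dots,n\}$ such that
\begin{equation}\label{quilt}
u<_Tv\ \Longrightarrow\ u\lhd_Wv,\qquad\qquad u<_Wv\ \Longrightarrow\ v\lhd_Tu.
\end{equation}
Quilts span the dg suboperad $\Quilt$ of the aritywise tensor product $\FS\ot\Br$ \cite[\S3]{Ha}. So $\Quilt$ acts on $B\ot O$ for every $\FS$-algebra $B$ and brace algebra $O$. For $n\ge2$, Hawkins' element $P_n$ is the sum of the quilts of excess $n-2$ whose vertices are numbered by first occurrence in $W$, multiplied by
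\[(-1)^{1+\binom n2}=(-1)^{\binom{n-2}2}.\]

For a tree $S$ with root $v$ and branches $S_1,\dots,S_l$, define a sum of forests recursively by
\[S^\vee=[\,S_1^\vee*\dots*S_l^\vee\mid v\,].\]
Here the bar denotes concatenation, and the empty product is the empty forest.

\begin{lemma}\label{shape}
We have $P_n=(-1)^{\binom{n-2}2}\sum_S(1W_S,\,1\{S^\vee\})$, where $S$ runs over the trees on $\{2,\dots,n\}$ numbered in preorder.
\end{lemma}

\begin{proof}
By \eqref{quilt}, the root of $T$ precedes every other letter of $W$. So the root is $1$, and $W=1W'$ where $W'$ does not contain $1$. The word $W'$ has $n-1$ letters and excess $n-2$, so $W'=W_S$ for a tree $S$. Write $T=1\{F\}$. It remains to show that $S^\vee$ is the sum of the forests $F$ for which $(W_S,F)$ satisfies \eqref{quilt}.

For pairs involving the root $v$ of $S$, these conditions say that $v$ is an isolated, rightmost vertex of $F$. For vertices in different branches, they say that no vertex of $S_j$ is an ancestor in $F$ of a vertex of $S_i$ when $i<j$. Within a branch $S_i$, they are the same conditions for the restriction of $F$. The claim follows by induction from the description of $*$.
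\end{proof}

\subsection{Copairings}

Let $\Lambda=\Bbbk[t_1,\dots,t_N]/(t_i^2)$ be a graded commutative ring on homogeneous parameters, and let $\mm=(t_1,\dots,t_N)$. The \emph{weight} of a monomial is its number of factors. Parameters are written on the right, and operations are extended to them by the Koszul rule.

Let $H=T^cV$ and $K=T^cV'$ carry bialgebra structures whose unit is the empty tensor, and write $\bar H$, $\bar K$ for their augmentation ideals. Subscripts indicate the tensor factors in which an element is placed.

\begin{mydef}
A \emph{copairing} is an element $Z=1+z$, with $z\in\bar H\ot\bar K\ot\mm$ of degree zero, such that
\begin{equation}\label{axioms}
(\Delta\ot1)Z=Z_{13}Z_{23},\qquad\qquad(1\ot\Delta)Z=Z_{13}Z_{12}.
\end{equation}
\end{mydef}

\begin{lemma}\label{copairing}
For every $a\in V\ot V'\ot\mm$ of degree zero, there is exactly one copairing $Z(a)$ with $(\pi\ot\pi)Z(a)=a$.
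\end{lemma}

\begin{proof}
For an algebra $E$, call an element $Z\in1+\bar H\ot E\ot\mm$ of degree zero \emph{group-like} if it satisfies the first axiom. Since $\Delta$ is deconcatenation, the group-like elements are exactly
\[e^x=\sum_{l\ge0}\sum\pm[v_1|\cdots|v_l]\ot f_1\cdots f_l,\]
where $x=\sum v\ot f\in V\ot E\ot\mm$ has degree zero and each $v_h\ot f_h$ runs over its summands. In particular, $e^x$ is determined by $x=(\pi\ot1)e^x$.

Take $E=K$ and $Z=e^x$ with $x\in V\ot\bar K\ot\mm$. Both sides of the second axiom are then group-like for $E=K\ot K$. For the left side, this holds because $\Delta$ is an algebra map. For the right side, it is the equality
\[Z_{14}Z_{24}Z_{13}Z_{23}=Z_{14}Z_{13}Z_{24}Z_{23},\]
which holds because $Z_{24}$ and $Z_{13}$ occupy disjoint factors. So the second axiom holds up to a given weight if and only if its image under $\pi\ot1\ot1$ does. That image is the equation
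\[(1\ot\bar\Delta)x=y,\qquad\text{where }y=(\pi\ot1\ot1)(z_{13}z_{12}).\]

Suppose this equation has been solved in weights below $w$. The solution determines the weight $w$ part $y_w$ of $y$. By the second axiom in lower weights, applying $\bar\Delta$ to either copy of $\bar K$ in $y_w$ gives the weight $w$ part of $(\pi\ot1\ot1\ot1)(z_{14}z_{13}z_{12})$. Hence the component of $y_w$ with tensor lengths $(i,j)$ in $\bar K\ot\bar K$ depends only on $i+j$. There is therefore exactly one $x_w$ with $(1\ot\bar\Delta)x_w=y_w$ and $(1\ot\pi)x_w=a_w$.
\end{proof}

\subsection{The Maurer--Cartan series of $\Quilt$}

For an element $\alpha$ of degree one in a $\Quilt$-algebra, possibly with parameters, consider the formal series
\[\MC(\alpha)=d\alpha+\sum_{n\ge2}P_n(\alpha,\dots,\alpha).\]

\begin{lemma}\label{identify}
Let $B$ be an $\FS$-algebra and let $O$ be a brace algebra concentrated in degree zero. Put $H=T^c(sB)$ and $K=T^cO$. For every $\alpha\in B\ot O\ot\mm$ of degree one,
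\[(\pi\delta\ot\pi)Z(s\alpha)=s\,\MC(\alpha).\]
\end{lemma}

\begin{proof}
Write $\alpha=\sum b\ot o$ with $b\in B\ot\mm$ of degree one, so that all $sb$ and $o$ are even. Write $Z(s\alpha)=e^x$ with $x=\sum v\ot f$. Apply $\pi\ot1\ot\pi$ to the second axiom and concatenate the last two factors. The left side gives back $x$. Computing the right side with \eqref{star}, we get
\[x=\sum_{l\ge0}\sum sb\{v_1,\dots,v_l\}\ot[\,f_1*\dots*f_l\mid o\,].\]
This is the recursion that defines $S^\vee$. Iterating it gives
\[x=\sum_{n\ge 2}\sum_S\sum S(sb_2,\dots,sb_n)\ot S^\vee(o_2,\dots,o_n),\]
with $S$ as in Lemma \ref{shape} and each $b_i\ot o_i$ running over the summands of $\alpha$. Since $\pi\delta$ vanishes on tensors of length greater than two, \eqref{star} now gives
\[s^{-1}(\pi\delta\ot\pi)e^x=d\alpha+\sum_{n\ge 2}\sum_S\sum b_1\cdot s^{-1}S(sb_2,\dots,sb_n)\ot o_1\{S^\vee(o_2,\dots,o_n)\}.\]
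The $b_i$ are odd and $W_S$ has excess $n-2$, so \eqref{treeword} yields
\[b_1\cdot s^{-1}S(sb_2,\dots,sb_n)=(-1)^{\binom{n-1}2}\,b_1\cdot W_S(b_2,\dots,b_n)=(-1)^{\binom{n-2}2}(1W_S)(b_1,\dots,b_n).\]
We conclude by Lemma \ref{shape}.
\end{proof}

For an operation $Q$ of arity $n$, put $\Alt\,Q=\sum_{\chi\in\mathbb S_n}\sgn(\chi)Q^\chi$.

\begin{theorem}\label{bianchi}
Let $\lambda$ be a new parameter of degree $-1$ with $\lambda^2=0$. In every $\Quilt$-algebra, and in each order in $\alpha$,
\begin{equation}\label{B}
\MC\bigl(\alpha+\MC(\alpha)\lambda\bigr)=\MC(\alpha).
\end{equation}
\end{theorem}

\begin{proof}
Assume first that we are in the setting of Lemma \ref{identify}, and let $Z=Z(s\alpha)$. Since $\delta$ is both a derivation and a coderivation of $H$, the element $Z+(\delta Z)\lambda$ again satisfies \eqref{axioms}. Its image under $\pi\ot\pi$ is $s\alpha+s\MC(\alpha)\lambda$, by Lemma \ref{identify}. By Lemma \ref{copairing},
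\[Z\bigl(s\alpha+s\MC(\alpha)\lambda\bigr)=Z+(\delta Z)\lambda.\]
Applying $\pi\delta\ot\pi$ and using $\delta^2=0$ gives \eqref{B}.

In any $\Quilt$-algebra, the part of order $n\ge2$ of the difference of the two sides of \eqref{B} is $E_n(\alpha,\dots,\alpha)\lambda$, where
\[E_n=\partial P_n+\sum_{\substack{k+l=n+1\\k,l\ge2}}\ \sum_{j=1}^k(-1)^{k-j+l(j-1)}P_k\circ_jP_l\ \in\ \Quilt(n).\]
The part of order one is $(d^2\alpha)\lambda=0$. Take $B$ free on cocycles $b_1,\dots,b_n$ of degree one, and $O$ free on $o_1,\dots,o_n$. Evaluation at $(b_1\ot o_1,\dots,b_n\ot o_n)$ is then injective on $\Quilt(n)$. Apply the case already proved to $\alpha=\sum_i(b_i\ot o_i)t_i$ with $|t_i|=0$. The coefficient of $t_1\cdots t_n$ shows that $\Alt\,E_n=0$. Since $\mathbb S_n$ permutes the quilts freely, $E_n$ is a linear combination of elements $Q-\sgn(\chi)Q^\chi$. Each of these vanishes on $(\alpha,\dots,\alpha)$ whenever $\alpha$ is odd.
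\end{proof}

\section{The action on the Gerstenhaber--Schack complex}\label{sec3}

We recall the complex $\CGS(\A)$, in a notation where restriction functors act on the right. We then define the value of a patchwork by a uniqueness property, and deduce Theorem \ref{main}(1).

\subsection{The GS complex}\label{gs}

A prestack $\A$ on a small category $\U$ has linear categories $\A(U)$ and linear functors $u^*:\A(U)\to\A(V)$ for $u:V\to U$. We write $Au$ and $au$ for the images of an object $A$ and a morphism $a$ under $u^*$. A simplex $U_0\xrightarrow{u_1}\cdots\xrightarrow{u_p}U_p$ is written as the word $\sigma=u_p\cdots u_1$, and its composite is $\cp\sigma$. Thus $A\sigma=u_1^*\cdots u_p^*A$, whereas $A\cp\sigma=(u_p\circ\dots\circ u_1)^*A$.

The twists of $\A$ are natural isomorphisms $c^{uv}_A:Auv\to A\cp{uv}$. For $0<i<p$, let $\partial_i\sigma$ be the word obtained by composing $u_{i+1}u_i$. Let $\epsilon^{\sigma,i}_A:A\sigma\to A\,\partial_i\sigma$ be the morphism induced by the twist at that place. The coherence axiom reads
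\begin{equation}\label{coherence}
c^{\partial_1\sigma}\circ\epsilon^{\sigma,1}=c^{\partial_2\sigma}\circ\epsilon^{\sigma,2}\qquad\text{for every $3$-simplex $\sigma$.}
\end{equation}
We will not need the invertibility of the twists, nor the axioms on identity arrows.

A cochain $\theta\in\CC^{p,q}(\A)$ takes a $p$-simplex $\sigma$, objects $A_0,\dots,A_q$ of $\A(U_p)$ and morphisms $a_i:A_i\to A_{i-1}$. It returns a morphism
\[\theta^\sigma(a_1,\dots,a_q):A_q\sigma\longrightarrow A_0\cp\sigma,\]
linear in each $a_i$. In the suspended total complex $s\CGS(\A)$, it has degree $p+q-1$. For instance, $c\in\CC^{2,0}(\A)$. The differential of \cite{DL}, with the conventions of \cite[\S3.1]{DHL}, is
\[d=d_0+d'+d''+\sum_{l\ge0}d^{(l)},\]
where
\begin{align*}
(d_0\theta)^\sigma(a)&=a_1\cp\sigma\circ\theta^\sigma(a_2,\dots)+\sum_{i=1}^q(-1)^i\theta^\sigma(\dots,a_i\circ a_{i+1},\dots)+(-1)^{q+1}\theta^\sigma(\dots,a_q)\circ a_{q+1}\sigma,\\
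(d'\theta)^\sigma(a)&=\sum_{i=1}^p(-1)^{p+q+1+i}\,\theta^{\partial_i\sigma}(a)\circ\epsilon^{\sigma,i}_{A_q},\\
(d''\theta)^{\tau u}(a)&=(-1)^{p+q+1}\,c^{\cp\tau u}_{A_0}\circ\bigl(\theta^\tau(a)\,u\bigr),\\
(d^{(l)}\theta)^{\rho\tau}(a)&=\sum_{\rr,\beta}(-1)^{q-l+\rr+\beta}\,c^{\cp\rho\cp\tau}_{A_0}\circ\theta^\tau\bigl(\beta(a,\rr)\bigr).
\end{align*}
In the notation of those papers, $d_1=d'+d''+d^{(0)}$ and $d_{l+1}=d^{(l)}$ for $l\ge1$.

In the last formula, $\tau$ has length $p$ and $\rho$ has length $l+1$. The index $\rr$ is a \emph{path}: a sequence $\rho=\rho_l,\dots,\rho_0=\cp\rho$ with chosen faces $\rho_{h-1}=\partial_{i_h}\rho_h$, where $1\le i_h\le h$. Its sign is $(-1)^\rr=(-1)^{i_1+\dots+i_l}$. The index $\beta$ is a shuffle of $(a_1,\dots,a_{q-l})$ with symbols $(\epsilon_1,\dots,\epsilon_l)$, and $(-1)^\beta$ is its sign. To obtain the composable sequence $\beta(a,\rr)$, read $a_i$ as $a_i\rho_h$ if $h$ of the symbols precede it, and read $\epsilon_h$ as $\epsilon^{\rho_h,i_h}_{A_i}$ if $i$ of the morphisms precede it.

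\subsection{The operad $\Patch$}

For $b=1,\dots,n$, take symbols $\xi_b$ of arity $q_b$ and $\eta_b$ of arity $p_b$. Let $X$ be a monomial containing each $\xi_b$ once, in the free nonsymmetric operad with an associative multiplication. So $X$ is a nonempty product of factors, each of which is an input or an expression $\xi_b(X_1,\dots,X_{q_b})$. Let $J$ be a monomial containing each $\eta_b$ once, in the free nonsymmetric operad. So $J$ is a tree with vertices $1,\dots,n$, together with input leaves. Both $X$ and $J$ induce orders $<$ and $\lhd$ on $\{1,\dots,n\}$.

\begin{mydef}[{\cite[\S3.3]{DHL}}]
The pair $(X,J)$ is a \emph{patchwork} if
\[\text{(P1)}\quad u<_Jv\Longrightarrow u\lhd_Xv,\qquad\qquad\text{(P2)}\quad u<_Xv\Longrightarrow v\lhd_Ju.\]
\end{mydef}

Patchworks span a coloured operad $\Patch$, whose composition $\circ_i$ substitutes in both coordinates. To see that (P1) and (P2) are preserved, it suffices to consider an inserted vertex $v$ and an outer vertex $u$. A relation $<$ between $u$ and $v$ forces the same relation between $u$ and $i$, and a relation $\lhd$ between $u$ and $i$ passes to $u$ and $v$.

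\subsection{The morphism $\Patch\longrightarrow\End(\CC^{\bullet,\bullet}(\A))$}

Fix a patchwork $(X,J)$ in which $X$ has $q$ inputs and $J$ has $p$ inputs. Fix also cochains $\theta_b\in\CC^{p_b,q_b}(\A)$, a $p$-simplex $\sigma$, and morphisms $a_i:A_i\to A_{i-1}$ in $\A(U_p)$.

The \emph{letters} are the input leaves and the vertices of $J$. For a vertex $b$, let $\inp(b)$ be the word formed by its children, input leaves included. From left to right, the input leaves stand for $u_p,\dots,u_1$. A vertex $b$ stands for the composite $\cp{\inp(b)}$, which is the identity of the object at that position if $p_b=0$. To \emph{expand} $b$ in a word is to replace it by $\inp(b)$. A \emph{cut} is an initial segment of a word obtained from the root by expansions. Its letters are strictly increasing for $\lhd_J$, and they stand for a simplex ending at $U_p$.

\begin{mydef}
A \emph{formal object} is an expression $A_iw$, with $w$ a word in the letters. A \emph{term} is a nonempty formal composite of factors with matching sources and targets. Each factor has one of the forms
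\[a_iw:A_iw\to A_{i-1}w,\qquad\qquad\theta_b(\tm_1,\dots,\tm_{q_b})\,w:\ Y_{q_b}\,\inp(b)\,w\to Y_0\,b\,w,\]
where the $Y_j$ are formal objects and the $\tm_j:Y_j\to Y_{j-1}$ are terms. The \emph{skeleton} of a term is the monomial obtained by erasing the words, replacing $\theta_b$ by $\xi_b$, and replacing each $a_i$ by an input.
\end{mydef}

\begin{lemma}\label{unique}
There is exactly one term with skeleton $X$ and target $A_0b_0$, where $b_0$ is the root of $J$. Its source is $A_q\sigma$, and the words of all its formal objects are cuts.
\end{lemma}

\begin{proof}
Let $X'$ be a product of consecutive factors of $X$, at any depth, with $i$ inputs of $X$ to its left. Call a cut $w$ \emph{ready} for $X'$ if every vertex of $X'$ is either a letter of $w$ or a child, in $J$, of another vertex of $X'$. We prove by induction that in this case there is exactly one term with skeleton $X'$ and target $A_iw$, that it involves only cuts, and that its source word arises from $w$ by expanding all vertices of $X'$. The lemma is the case $X'=X$, $w=b_0$.

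If $X'$ is an input, the term must be $a_{i+1}w$.

Suppose $X'=X_1\cdots X_l$ with $l\ge2$. By (P1), no vertex of $X_j$ is a child of a vertex of a later factor. So $w$ is ready for $X_1$, the source word of the resulting term is ready for $X_2$, and so on. Each step is forced.

Suppose $X'=\xi_b(X_1,\dots,X_l)$ with $l\ge0$. By (P2), all vertices of the $X_j$ lie to the left of $b$ in $J$, so none is the parent or a child of $b$. Hence $w=w_0\,b\,w_1$, in exactly one way. This forces the term to have the form $\theta_b(\tm_1,\dots,\tm_l)w_1$ with $Y_0=A_iw_0$. Every vertex of the $X_j$ is a letter of $w_0$ or a child of another such vertex. So, as in the previous case, the terms $\tm_1,\dots,\tm_l$ exist and are determined one after another, starting from $w_0$. If $w_0'$ is the last word reached, the source word is $w_0'\,\inp(b)\,w_1$, as required.
\end{proof}

Since all the words are cuts, this term can be evaluated in $\A$, reading $\theta_b$ as $\theta_b^{\inp(b)}$. We define $\LL(X,J)(\theta_1,\dots,\theta_n)^\sigma(a_1,\dots,a_q)$ to be its value. The expression in \cite[\S3.4]{DHL} becomes such a term once restriction functors are distributed over composites, so it defines the same operation.

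\begin{example}
Let $X=\xi_1\cdot\xi_2(\xi_3,-)$ and $J=\eta_1(\eta_3(-,-),\eta_2(-))$, with $\sigma=u_3u_2u_1$. The value is
\[(\theta_1)^{\cp{u_3u_2}u_1}_{A_0}\circ\theta_2^{u_1}\bigl((\theta_3)^{u_3u_2}_{A_0},\ a_1u_3u_2\bigr).\]
\end{example}

\begin{prop}\label{patch}
The operations $\LL(X,J)$ make $\CC^{\bullet,\bullet}(\A)$ a $\Patch$-algebra.
\end{prop}

\begin{proof}
Equivariance and unitality are clear. Consider $(X,J)\circ_i(X',J')$. Identify the root of $J'$ with the letter $i$, and the input leaves of $J'$ with the letters of $\inp(i)$. The term of $(X,J)$ contains one subexpression
\[\theta_i(\tm_1,\dots,\tm_{q_i}):\ Y_{q_i}\,\inp(i)\to Y_0\,i.\]
In the term of $(X',J')$, replace each $A_j$ by $Y_j$ and each $a_j$ by $\tm_j$. The result has the same source and target as this subexpression, so we may put it in its place. The expression obtained computes $\LL(X,J)\circ_i\LL(X',J')$. Now distribute words over composites, which does not change the value because restrictions are functors. This gives a term with skeleton $X\circ_iX'$ whose target word is the root of $J\circ_iJ'$. By Lemma \ref{unique}, it is the term of the composite patchwork.
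\end{proof}

\subsection{The morphism $\Quilt\longrightarrow\End(s\CGS(\A),d_0)$}

Let $B$ be the $\FS$-algebra of the free operad with multiplication on the $\xi_b$, and let $O$ be the brace algebra of the free operad on the $\eta_b$. We represent $\theta_b$ by $\xi_b\ot\eta_b\in B\ot O$, which has the same degree.

A word is an iterated composite of products and braces, and a tree is an iterated composite of braces. So for a quilt $Q=(W,T)$ we have
\[Q(\xi_1\ot\eta_1,\dots,\xi_n\ot\eta_n)=\sum\pm X\ot J,\]
where each $X$ has the orders of $W$ and each $J$ has the orders of $T$. By \eqref{quilt}, every pair $(X,J)$ here is a patchwork. As in \cite[\S3.5]{DHL}, put $R(Q)=\sum\pm\LL(X,J)$, with the same signs.

\begin{theorem}\label{action}
The map $R:\Quilt\to\End(s\CGS(\A),d_0)$ is a morphism of dg operads.
\end{theorem}

\begin{proof}
By naturality, substituting monomials for $\xi_i$ and $\eta_i$ commutes with the action of $\Quilt$ on $B\ot O$. By Proposition \ref{patch}, it also commutes with evaluation. Hence $R(Q\circ_iQ')=R(Q)\circ_iR(Q')$. Equivariance and unitality are clear.

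The element $d\xi\ot\eta$ is a signed sum of patchworks with one vertex, and its value is $d_0\theta$. The differential of any $X\ot J$ is obtained by substituting $(X,J)$ into this sum. So the Leibniz rule for $Q$ in $B\ot O$ evaluates to $R(\partial Q)=[d_0,R(Q)]$.
\end{proof}

\section{Adding the twists}\label{sec4}

We now adjoin $c$ to $\Quilt$ and prove parts (2) and (3) of Theorem \ref{main}. Part (2) is Theorem \ref{bianchi} at the point $c$, and part (3) comes from Lemma \ref{shape}.

\subsection{The operad $\Qc$}

The following definitions are those of \cite[\S4]{DHL}. The dg operad $\Quilt[c]$ is obtained from $\Quilt$ by adjoining an element $c$ of arity zero and degree one, subject to:
\begin{enumerate}
\item[(C1)] $\partial c=0$;
\item[(C2)] $P_2(c,c)=0$;
\item[(C3)] $(W,T)\circ_ic=0$ if $i$ is repeated in $W$ or has more than two children in $T$.
\end{enumerate}
It is graded by the number of copies of $c$. Completing for this grading, in each arity and degree, gives $\Qc$. For $n\ge1$ and $n+r\ge2$, put
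\[P_n^r=\sum_{1\le y_1<\dots<y_r\le n+r}(-1)^{\sum_h(y_h-h)}\,P_{n+r}\circ_{y_1}c\circ_{y_2-1}c\cdots\circ_{y_r-r+1}c,\qquad L_n=\sum_r\Alt\,P_n^r,\]
with compositions performed from left to right. Finally, put
\[\partial'=\partial+[L_1,-],\qquad\text{where }[L_1,Q]=L_1\circ_1Q-(-1)^{|Q|}\sum_iQ\circ_iL_1.\]

\subsection{The morphism $L_\infty\longrightarrow\Qc$}\label{twist}

The dg operad $L_\infty$ is freely generated by antisymmetric operations $l_n$ of degree $2-n$, for $n\ge2$, with differential determined by
\begin{equation}\label{linf}
\partial l_n+\sum_{\substack{k+m=n+1\\k,m\ge2}}\ \sum_{\chi\in Sh_{k-1,m}}(-1)^{(k-1)m}\,\sgn(\chi)\,(l_k\circ_kl_m)^{\chi^{-1}}=0.
\end{equation}

\begin{theorem}\label{linfty}
We have $\partial'^2=0$, and $l_n\mapsto L_n$ is a morphism of dg operads $L_\infty\to(\Qc,\partial')$.
\end{theorem}

\begin{proof}
Work in the free $\Quilt[c]$-algebra on cocycles $\omega_1,\dots,\omega_n$ of degree one, completed with respect to $c$. Evaluation at $(\omega_1,\dots,\omega_n)$ is injective on $\Qc(n)$.

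For $k\ge3$, the letter $2$ is repeated in every word of $P_k$, by Lemma \ref{shape}. So (C1)--(C3) give $\MC(c)=0$. Moreover, the sign in $P_k^r$ cancels the Koszul sign for moving the copies of $c$ past odd arguments. Hence, for $\omega$ of degree one,
\[N(\omega):=\MC(c+\omega)=d\omega+\sum_{k\ge1}\sum_rP_k^r(\omega,\dots,\omega).\]
Theorem \ref{bianchi} gives $N(\omega+N(\omega)\lambda)=N(\omega)$.

Take $\omega=\sum_i\omega_it_i$ with $|t_i|=0$. For a subset $I\subseteq\{1,\dots,n\}$, let $\omega_I$ be the list of the $\omega_i$ with $i\in I$, and let $t_I=\prod_{i\in I}t_i$. For $\nu$ of degree two,
\[N(\omega)=\sum_{I\ne\emptyset}L_{|I|}(\omega_I)\,t_I,\qquad N(\omega+\nu\lambda)-N(\omega)=\Bigl(d\nu+\sum_IL_{|I|+1}(\omega_I,\nu)\,t_I\Bigr)\lambda.\]
Put $\nu=N(\omega)$ and take the coefficient of $t_1\cdots t_n$. This gives
\begin{equation}\label{jacobi}
dL_n(\omega_1,\dots,\omega_n)+\sum_{\substack{I\sqcup I'=\{1,\dots,n\}\\I'\ne\emptyset}}L_{|I|+1}\bigl(\omega_I,L_{|I'|}(\omega_{I'})\bigr)=0.
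\end{equation}

For $n=1$, this says $\partial L_1+L_1\circ_1L_1=0$. Hence $\partial'^2=[\partial L_1+L_1\circ_1L_1,-]=0$.

For $n\ge2$, the terms with $I=\emptyset$ or $|I'|=1$ add up to the value of $[L_1,L_n]$, by antisymmetry. The other terms are the values of the summands in \eqref{linf}, because the two signs there cancel the Koszul signs for odd arguments. So \eqref{jacobi} is the relation \eqref{linf} for the $L_n$ and $\partial'$.
\end{proof}

\begin{remark}
Keeping only the terms without $c$ gives Hawkins' morphism $L_\infty\to\Quilt$.
\end{remark}

\subsection{The morphism $\Qc\longrightarrow\End(s\CGS(\A),d)$}

\begin{theorem}\label{rc}
Sending $c$ to the twists of $\A$ extends $R$ to a morphism of dg operads
\[R_c:(\Qc,\partial')\longrightarrow\End(s\CGS(\A),d).\]
\end{theorem}

\begin{proof}
We represent a cochain $\theta\in\CC^{p,q}(\A)$ by $\xi\ot\eta$, and each copy of $c$ by a tensor $\gamma\ot\kappa$. Here $\gamma$ has arity $0$ and is even, while $\kappa$ has arity $2$ and is odd. Grafting $\kappa$ on the input $m$ of a tree with $p'$ inputs corresponds to the face $\partial_i$ with $i=p'+1-m$. By \eqref{braces},
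\begin{equation}\label{face}
\text{the summand of $(-)\{\kappa\}$ corresponding to $\partial_i$ has sign $(-1)^{i-1}$.}
\end{equation}

\smallskip\noindent\emph{Step 1: $R_c$ is well defined.}
Relation (C1) is the naturality of the twists. By \eqref{face}, relation (C2) is \eqref{coherence}. Relation (C3) holds because nothing can be grafted on $\gamma$, and at most two trees can be grafted on $\kappa$. An operation of degree $-e$ with $r$ copies of $c$ comes from quilts of excess $e+r$, so it lowers $\sum_bq_b$ by $e+r$. It therefore vanishes on any given cochains once $r$ is large, and $R_c$ extends to $\Qc$.

By Theorem \ref{action}, $R_c$ carries $\partial$ to $[d_0,-]$. It remains to prove that $R_c(L_1)=d-d_0$.

\smallskip\noindent\emph{Step 2: the terms of $L_1$.}
We omit $R_c$ from the notation. By Lemma \ref{shape} and (C3), the only terms of $P_n$ with $n\ge3$ that contribute have $\theta$ at the root of $S$, and $S$ a corolla. Each copy of $c$ to the right of $\theta$ contributes the sign $(-1)^{|\theta|+1}=(-1)^{p+q}$. Thus
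\[L_1(\theta)=(-1)^{p+q}P_2(\theta,c)+\sum_{l\ge0}(-1)^{(p+q)l}P_{l+2}(c,\theta,c,\dots,c).\]
The first summand is represented by $(-1)^{p+q}\,\xi\cdot\gamma\ot\eta\{\kappa\}$. By \eqref{face}, it equals $d'\theta$.

By Lemma \ref{shape}, the summand with index $l$ is represented by
\begin{equation}\label{summand}
(-1)^{(p+q)l+\binom l2+q+(p-1)l}\ \gamma_0\cdot M_l(\xi,\gamma_1,\dots,\gamma_l)\ \ot\ \kappa_0\{\,\kappa_1*\dots*\kappa_l\mid\eta\,\}.
\end{equation}
The last two contributions to the sign come from moving $\kappa_0$ past $\xi$, and $\eta$ past $\kappa_1,\dots,\kappa_l$.

\smallskip\noindent\emph{Step 3: comparison with $d$.}
Placing $\gamma_1,\dots,\gamma_l$ at the inputs $m_1<\dots<m_l$ of $\xi$ amounts to choosing a shuffle $\beta$. Call the resulting monomial $\xi_\beta$. We have $(-1)^\beta=(-1)^{\sum_h(q-m_h)+\binom l2}$, so Theorem \ref{classical} gives
\[M_l(\xi,\gamma_1,\dots,\gamma_l)=\sum_\beta(-1)^{ql+\binom l2+\beta}\,\xi_\beta.\]

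Suppose $l\ge1$. As $\kappa_0$ is binary, only $\pi(\kappa_1*\dots*\kappa_l)=\kappa_1\{\kappa_2\}\cdots\{\kappa_l\}$ contributes to \eqref{summand}. A summand $g_\rr$ of this element is a choice of successive faces, which is a path $\rr$. Its sign is $(-1)^{\rr+l}$ by \eqref{face}. Since $g_\rr$ has arity $l+1$, formula \eqref{braces} gives $\kappa_0\{g_\rr,\eta\}=(-1)^l\kappa_0(g_\rr,\eta)$. Hence
\[\kappa_0\{\,\kappa_1*\dots*\kappa_l\mid\eta\,\}=\sum_\rr(-1)^\rr\,\kappa_0(g_\rr,\eta).\]
For $l=0$ the same formula holds, with $g_\rr$ the identity, except for one extra term $(-1)^{p-1}\kappa_0\circ_1\eta$. The contribution of this extra term to \eqref{summand} is $d''\theta$.

Collecting the signs, the rest of \eqref{summand} is
\[\sum_{\rr,\beta}(-1)^{q-l+\rr+\beta}\ \gamma_0\cdot\xi_\beta\ \ot\ \kappa_0(g_\rr,\eta).\]
The expression $c^{\cp\rho\cp\tau}_{A_0}\circ\theta^\tau(\beta(a,\rr))$ is a term for the tree $\kappa_0(g_\rr,\eta)$. Its skeleton is $\gamma_0\cdot\xi_\beta$, and its target word is the root. By Lemma \ref{unique}, it is the value of this patchwork, so the sum evaluates to $d^{(l)}\theta$. Altogether,
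\[R_c(L_1)=d'+d''+\sum_{l\ge0}d^{(l)}=d-d_0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{patch} together with Theorem \ref{action}. Part (2) is Theorem \ref{linfty}, and part (3) is Theorem \ref{rc}.
\end{proof}

\end{document}
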